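\documentclass[11pt,fleqn]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dH}{\,d\mathcal H^{N-1}}

\title{A short proof of the asymptotic expansion of the first Robin
eigenvalue of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.} Let $\Omega\subset\R^N$ be a bounded $C^{1,1}$ domain and
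let $1<p<+\infty$. Barbato, Della Pietra and Masiello determined the leading
term of the gap between the first Robin and Dirichlet eigenvalues of the
$p$-Laplacian, as the Robin parameter tends to $+\infty$. We give a short proof
of their theorem. A single perturbation of the Dirichlet eigenfunction yields
the upper bound, as a trial function, and the lower bound, as a weight in
Picone's inequality. No auxiliary boundary value problem and no regularity
estimate for the Robin eigenfunctions are needed.
\end{abstract}

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Let $1<p<+\infty$, $N\ge2$, and let $\Omega\subset\R^N$ be a bounded domain
(a connected open set) with Lipschitz boundary and outer normal $\nu$. For
$\beta\in\R$, the first Robin eigenvalue of the $p$-Laplacian is
\begin{equation}\label{robin}
\lambda_p(\beta,\Omega)=\min_{z\in W^{1,p}(\Omega)\setminus\{0\}}R_\beta[z],
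\qquad
R_\beta[z]=\frac{\displaystyle\int_\Omega\abs{\nabla z}^p\,dx
+\beta\int_{\de\Omega}\abs z^p\dH}{\displaystyle\int_\Omega\abs z^p\,dx}.
\end{equation}
Minimizing the same quotient over $W_0^{1,p}(\Omega)\setminus\{0\}$ gives the
first Dirichlet eigenvalue $\lambda_p^D(\Omega)$. We write $u_\infty$ for its
positive eigenfunction of unit norm, so that
\begin{equation}\label{dirichlet}
\begin{cases}
-\Delta_pu_\infty=\lambda_p^D(\Omega)\,u_\infty^{p-1}&\text{in }\Omega,\\
u_\infty=0&\text{on }\de\Omega,\\
\norm{u_\infty}_{L^p(\Omega)}=1.
\end{cases}
\end{equation}
This note is about the size of the gap
$\lambda_p(\beta,\Omega)-\lambda_p^D(\Omega)$ for large $\beta$.

For $p=2$, the leading term of the gap was found by Filinovskiy \cite{Fil} on
$C^3$ domains. Multiple eigenvalues are treated in \cite{BBBT} on smooth
domains, and by Ognibene \cite{Ogn} on Lipschitz domains.

For general $p$, Barbato and Della Pietra \cite{BDP} proved explicit upper and
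lower bounds for $\lambda_p(\beta,\Omega)$. Buttazzo and Ognibene \cite{BO}
obtained the first-order expansion of Robin energies with a prescribed source
term. Their lower bound rests on the convexity of the energy, a property that
the quotient in \eqref{robin} does not have. The eigenvalue problem was settled
by Barbato, Della Pietra and Masiello, whose main result is the following.

\begin{thm}[{\cite[Theorem 1.1]{BDM}}]\label{main}
Let $\Omega\subset\R^N$ be a bounded domain with $C^{1,1}$ boundary, and let
$1<p<+\infty$. Then, as $\beta\to+\infty$,
\[
\lambda_p(\beta,\Omega)=\lambda_p^D(\Omega)
-\frac{p-1}{\beta^{\frac1{p-1}}}\int_{\de\Omega}\abs{\nabla u_\infty}^p\dH
+o\big(\beta^{-\frac1{p-1}}\big).
\]
\end{thm}

The difficult half is the lower bound. In \cite{BDM} it is reached through a
family of auxiliary Dirichlet problems whose data are powers of the Robin
eigenfunctions. This takes an $L^\infty$ bound uniform in $\beta$, obtained by
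Moser iteration, then uniform $C^{1,\alpha}$ estimates up to the boundary, a
compactness argument in $C^1(\overline\Omega)$ and a comparison of energies. For
the upper bound, $W^{2,q}$ regularity is used to extend $\abs{\nabla u_\infty}$
from the boundary.

Our proof dispenses with all these steps. Both bounds come from the function
\[
\phi=u_\infty+\beta^{-\frac1{p-1}}w,
\]
where $w\in C^1(\overline\Omega)$ is close to $\abs{\nabla u_\infty}$ on
$\de\Omega$. The upper bound (Proposition \ref{upper}) uses $\phi$ in
\eqref{robin}. This is the trial function of \cite{BO,BDM}, with the boundary
datum approximated as in \cite{BO}. The new part is the lower bound
(Proposition \ref{lower}). There we test \eqref{dirichlet} with
$u_\beta^p/\phi^{p-1}$, where $u_\beta$ is a Robin minimizer, and apply Young's
inequality. Adding a large multiple of $u_\infty$ to $w$ does not change its
boundary values, and makes the resulting integrand nonnegative near $\de\Omega$.
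The boundary layer can then be discarded, and away from it the convergence
$u_\beta\to u_\infty$ in $L^p(\Omega)$ is enough.

Test functions of this form come from Picone's identity, for which we refer to
Allegretto and Huang \cite{AH}. That identity was used for Barta-type bounds on
Robin eigenvalues by Li and Wang \cite{LW}. Weights shifted by an amount of order
$\beta^{-1/(p-1)}$ appear in the Hardy inequalities of \cite{KL,EKL}.

A second, independent result of \cite{BDM} concerns small $\beta$ of either
sign. Here $P(\Omega)=\mathcal H^{N-1}(\de\Omega)$.

\begin{thm}[{\cite[Theorem 1.2]{BDM}}]\label{zero}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain. Then, as $\beta\to0$,
\[
\lambda_p(\beta,\Omega)=\beta\frac{P(\Omega)}{\abs\Omega}
-(p-1)\abs\beta^{\frac p{p-1}}\frac{P(\Omega)}{\abs\Omega^2}\int_\Omega v\,dx
+o\big(\abs\beta^{\frac p{p-1}}\big),
\]
where $v$ is the weak solution, with zero mean on $\de\Omega$, of
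$-\Delta_pv=P(\Omega)/\abs\Omega$ in $\Omega$ and
$\abs{\nabla v}^{p-2}\,\de v/\de\nu=-1$ on $\de\Omega$.
\end{thm}

We include a proof for completeness. It is a condensed form of the one in
\cite{BDM}, and we claim no new idea for it.

Section \ref{prelim} lists the standard facts that we need; the two that are
not quoted from the literature are checked in Appendix \ref{app}. Theorem
\ref{main} is proved in Section \ref{infinity}, and Theorem \ref{zero} in
Section \ref{small}.

\section{Some properties of the first eigenfunctions}\label{prelim}

From now on we abbreviate
\[
\lambda_\beta=\lambda_p(\beta,\Omega),\qquad
\lambda=\lambda_p^D(\Omega),\qquad
u=u_\infty,\qquad
\sigma=\abs{\nabla u}^{p-2}\nabla u,
\]
with $\sigma=0$ where $\nabla u=0$. The minimum in \eqref{robin} is attained, by
the direct method, and $R_\beta[\abs z]=R_\beta[z]$. We fix a minimizer
$u_\beta\ge0$ with $\norm{u_\beta}_{L^p(\Omega)}=1$.

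In this section and the next, $\de\Omega$ is of class $C^{1,1}$. We use three
classical properties of the Dirichlet eigenfunction, which are also used in
\cite{BDM}.
\begin{itemize}
\item[(i)] Every minimizer of the Dirichlet quotient is a multiple of $u$, and
$u$ is positive and bounded in $\Omega$ (see \cite{Lin,Le}).
\item[(ii)] $u\in C^1(\overline\Omega)$ (see \cite[Theorem 1]{Lie}).
\item[(iii)] $\de u/\de\nu=-\abs{\nabla u}<0$ on $\de\Omega$ (Hopf's lemma, see
\cite[Theorem 5]{Vaz}).
\end{itemize}
The first of the next two lemmas is integration by parts in \eqref{dirichlet}.
The second is all that we need to know about $u_\beta$.

\begin{lem}\label{green}
For every $\varphi\in W^{1,1}(\Omega)$,
\begin{equation}\label{eq:green}
\int_\Omega\big(\sigma\cdot\nabla\varphi-\lambda u^{p-1}\varphi\big)\,dx
=-\int_{\de\Omega}\abs{\nabla u}^{p-1}\varphi\dH.
\end{equation}
\end{lem}

\begin{lem}\label{conv}
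As $\beta\to+\infty$, $u_\beta\to u$ in $L^p(\Omega)$.
\end{lem}

\section{The case \texorpdfstring{$\beta\to+\infty$}{beta to +infinity}}
\label{infinity}

Let $w\in C^1(\overline\Omega)$ be independent of $\beta$ and positive in
$\overline\Omega$. For $\beta>0$ put
\[
\eps=\beta^{-\frac1{p-1}},\qquad\phi=u+\eps w.
\]
Thus $\beta=\eps^{1-p}$, $\phi>0$ in $\overline\Omega$, and $\phi=\eps w$ on
$\de\Omega$.

\begin{prop}\label{upper}
For every such $w$,
\[
\limsup_{\beta\to+\infty}\frac{\lambda_\beta-\lambda}{\eps}
\le\int_{\de\Omega}\big(w^p-p\abs{\nabla u}^{p-1}w\big)\dH.
\]
\end{prop}

\begin{proof}
The function
$F(t)=\int_\Omega\big(\abs{\nabla u+t\nabla w}^p-\lambda\abs{u+tw}^p\big)\,dx$
is of class $C^1$ and $F(0)=0$. By \eqref{eq:green},
$F'(0)=-p\int_{\de\Omega}\abs{\nabla u}^{p-1}w\dH$. Since $\beta\eps^p=\eps$,
\[
\frac{\lambda_\beta-\lambda}{\eps}\le\frac{R_\beta[\phi]-\lambda}{\eps}
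=\frac{F(\eps)/\eps+\int_{\de\Omega}w^p\dH}{\int_\Omega\phi^p\,dx}
\longrightarrow F'(0)+\int_{\de\Omega}w^p\dH.\qedhere
\]
\end{proof}

\begin{prop}\label{lower}
Assume in addition that
\begin{equation}\label{hyp}
w\ge\abs{\nabla u}\quad\text{and}\quad\sigma\cdot\nabla w>0
\qquad\text{on }\de\Omega.
\end{equation}
Then
\[
\liminf_{\beta\to+\infty}\frac{\lambda_\beta-\lambda}{\eps}
\ge-(p-1)\int_{\de\Omega}\abs{\nabla u}^{p-1}w\dH.
\]
\end{prop}

\begin{proof}
Let $r=u_\beta/\phi$ and $\varphi=u_\beta^p\phi^{1-p}=r^p\phi$. We have
$\varphi\in W^{1,1}(\Omega)$, because $u_\beta^p\in W^{1,1}(\Omega)$ and
$\phi^{1-p}\in C^1(\overline\Omega)$. Young's inequality
$pa^{p-1}b-(p-1)a^p\le b^p$, with $a=r\abs{\nabla u}$ and
$b=\abs{\nabla u_\beta}$, gives in $\Omega$
\begin{align*}
\sigma\cdot\nabla\varphi
&=p\,r^{p-1}\sigma\cdot\nabla u_\beta-(p-1)r^p\abs{\nabla u}^p
-(p-1)\eps\,r^p\sigma\cdot\nabla w\\
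&\le\abs{\nabla u_\beta}^p-(p-1)\eps\,r^p\sigma\cdot\nabla w.
\end{align*}
On $\de\Omega$, by \eqref{hyp},
$\abs{\nabla u}^{p-1}\varphi=\beta(\abs{\nabla u}/w)^{p-1}u_\beta^p
\le\beta u_\beta^p$. Inserting both inequalities in \eqref{eq:green}, we find
\[
\lambda_\beta=\int_\Omega\abs{\nabla u_\beta}^p\,dx
+\beta\int_{\de\Omega}u_\beta^p\dH
\ge\int_\Omega r^p\big[(p-1)\eps\,\sigma\cdot\nabla w
+\lambda u^{p-1}\phi\big]\,dx.
\]
Now subtract $\lambda=\lambda\int_\Omega r^p\phi^p\,dx$. By the convexity of
$t\mapsto t^p$,
\[
u^{p-1}\phi-\phi^p=\eps wu^{p-1}+u^p-\phi^p
\ge\eps w\big(u^{p-1}-p\phi^{p-1}\big),
\]
and therefore
\begin{equation}\label{key}
\frac{\lambda_\beta-\lambda}{\eps}
\ge\int_\Omega\frac{u_\beta^p}{\phi^p}\,H_\eps\,dx,
\qquad
H_\eps=(p-1)\,\sigma\cdot\nabla w+\lambda w\big(u^{p-1}-p\phi^{p-1}\big).
\end{equation}

As $\beta\to+\infty$, $H_\eps$ converges uniformly in $\overline\Omega$ to the
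continuous function
\[
H=(p-1)\big(\sigma\cdot\nabla w-\lambda u^{p-1}w\big),
\]
which by \eqref{hyp} is positive on $\de\Omega=\{u=0\}$. So, for any small
$\delta>0$, $H$ has a positive minimum on $\{x\in\overline\Omega:u(x)\le\delta\}$,
and $H_\eps>0$ on this set for large $\beta$. We may thus drop this set from the
integral in \eqref{key}. On $\{u>\delta\}$ we have $H_\eps/\phi^p\to H/u^p$
uniformly, and $u_\beta^p\to u^p$ in $L^1$ by Lemma \ref{conv}. Hence
\[
\liminf_{\beta\to+\infty}\frac{\lambda_\beta-\lambda}{\eps}
\ge\int_{\{u>\delta\}}H\,dx.
\]
As $\delta\to0$ the right-hand side tends to $\int_\Omega H\,dx$, which equals
$-(p-1)\int_{\de\Omega}\abs{\nabla u}^{p-1}w\dH$ by \eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $\eta>0$, the Weierstrass theorem provides a polynomial $h$ with
$\abs{\nabla u}<h<\abs{\nabla u}+\eta$ in $\overline\Omega$. Take $w=h+Ku$ with
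$K>0$. Then $w>0$ in $\overline\Omega$, and on $\de\Omega$
\[
\abs{\nabla u}<w<\abs{\nabla u}+\eta,\qquad
\sigma\cdot\nabla w=\sigma\cdot\nabla h+K\abs{\nabla u}^p.
\]
By (iii), condition \eqref{hyp} holds for $K$ large, so Propositions
\ref{upper} and \ref{lower} both apply. Their bounds depend only on the boundary
values of $w$, and both tend to $-(p-1)\int_{\de\Omega}\abs{\nabla u}^p\dH$ as
$\eta\to0$. This number is therefore the limit of
$\beta^{\frac1{p-1}}(\lambda_\beta-\lambda)$.
\end{proof}

\begin{rem}
The $C^{1,1}$ assumption serves only to guarantee (ii) and (iii). The same proof
applies to every bounded $C^1$ domain on which these two properties hold.
\end{rem}

\section{The case \texorpdfstring{$\beta\to0$}{beta to 0}}\label{small}

In this section $\de\Omega$ is only Lipschitz.

\begin{proof}[Proof of Theorem \ref{zero}]
Set $k=P(\Omega)/\abs\Omega$ and
\[
\ell(y)=k\int_\Omega y\,dx-\int_{\de\Omega}y\dH,\qquad
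J(y)=\int_\Omega\abs{\nabla y}^p\,dx-p\,\ell(y).
\]
Since $\ell(1)=0$, the trace and Poincar\'e inequalities give
$\abs{\ell(y)}\le C\norm{\nabla y}_{L^1(\Omega)}$ for $y\in W^{1,1}(\Omega)$.
The problem for $v$ is the Euler--Lagrange equation of the convex functional $J$
on $W^{1,p}(\Omega)$. Testing it with $v$ yields
\[
\min J=J(v)=-(p-1)\,\ell(v)=-(p-1)\,k\int_\Omega v\,dx.
\]

Let $t=\operatorname{sign}(\beta)\abs\beta^{\frac1{p-1}}$, so that
$\beta t=\abs t^p=\abs\beta^{\frac p{p-1}}$. The $p$-th powers of the norms of
$L^p(\Omega)$ and $L^p(\de\Omega)$ are Fr\'echet differentiable. Hence
$\ell(\abs{1+ty}^p)=pt\,\ell(y)+o(t)$ and
\begin{equation}\label{exp0}
R_\beta[1+ty]-k\beta
=\frac{\abs t^p\int_\Omega\abs{\nabla y}^p\,dx-\beta\,\ell(\abs{1+ty}^p)}
{\int_\Omega\abs{1+ty}^p\,dx}
=\abs t^p\Big(\frac{J(y)}{\abs\Omega}+o(1)\Big),
\end{equation}
uniformly for $y$ in bounded subsets of $W^{1,p}(\Omega)$. The choice $y=v$
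proves the upper bound.

For the lower bound, $R_\beta[u_\beta]\le R_\beta[1]=k\beta$ and H\"older's
inequality give
\[
\norm{\nabla u_\beta}_{L^p(\Omega)}^p\le\beta\,\ell(u_\beta^p)
\le Cp\abs\beta\,\norm{\nabla u_\beta}_{L^p(\Omega)}.
\]
By Poincar\'e's inequality,
$\norm{u_\beta-m_\beta}_{W^{1,p}(\Omega)}=O(\abs t)$, where $m_\beta\ge0$ is the
mean of $u_\beta$ in $\Omega$. The normalization then forces
$m_\beta\to\abs\Omega^{-1/p}$. Thus $u_\beta/m_\beta=1+ty_\beta$ with $y_\beta$
bounded in $W^{1,p}(\Omega)$. Since $\lambda_\beta=R_\beta[1+ty_\beta]$ and
$J(y_\beta)\ge J(v)$, the lower bound follows from \eqref{exp0}.
\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{green}]
Both sides of \eqref{eq:green} are continuous on $W^{1,1}(\Omega)$, by (ii) and
the trace theorem, so we may take $\varphi\in C^1(\overline\Omega)$. For $s>0$,
test \eqref{dirichlet} with $\varphi\min\{u/s,1\}\in W_0^{1,p}(\Omega)$ and use
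the coarea formula:
\begin{align*}
\int_\Omega\min\{u/s,1\}
\big(\sigma\cdot\nabla\varphi-\lambda u^{p-1}\varphi\big)\,dx
&=-\frac1s\int_{\{u<s\}}\abs{\nabla u}^p\varphi\,dx\\
&=-\frac1s\int_0^s\int_{\{u=\tau\}}\abs{\nabla u}^{p-1}\varphi\dH\,d\tau.
\end{align*}
By (i)--(iii) and the implicit function theorem, for small $\tau$ the level set
$\{u=\tau\}$ is a graph in each of finitely many charts covering $\de\Omega$,
and these graphs converge in $C^1$ to $\de\Omega$ as $\tau\to0$. Letting
$s\to0$ gives \eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conv}]
For $\beta>0$ we have
\[
\int_\Omega\abs{\nabla u_\beta}^p\,dx+\beta\int_{\de\Omega}u_\beta^p\dH
=\lambda_\beta\le R_\beta[u]=\lambda.
\]
So every sequence $\beta_n\to+\infty$ has a subsequence along which
$u_{\beta_n}$ converges, weakly in $W^{1,p}(\Omega)$ and strongly in
$L^p(\Omega)$, to some $z\ge0$ with $\norm z_{L^p(\Omega)}=1$. By weak lower
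semicontinuity, $z$ has zero trace and
$\int_\Omega\abs{\nabla z}^p\,dx\le\lambda$. Thus $z$ minimizes the Dirichlet
quotient, and $z=u$ by (i).
\end{proof}

\end{document}
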